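\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newcommand\F{\mathbb F_2}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\T{^{\mathsf T}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{An exponential bound on the rank-depth of graphs\\ with no long path as a vertex-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kwon, McCarty, Oum, and Wollan showed that graphs with no vertex-minor isomorphic to the $t$-vertex path have bounded rank-depth. Their proof relies on the grid theorem for vertex-minors and gives no explicit bound. We prove that the rank-depth of these graphs is at most $2^{t^{O(1)}}$, without using the grid theorem. We also prove that it is bounded by a polynomial in $t$ and the rank-width.
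\end{abstract}

\section{Introduction}

A graph with no path on $t$ vertices has tree-depth less than $t$. For dense graphs, the role of tree-depth is played by shrub-depth~\cite{GHNOO} and rank-depth~\cite{DKO}, which are bounded on the same classes of graphs~\cite{DKO}. Hlin\v{e}n\'y, Kwon, Obdr\v{z}\'alek, and Ordyniak~\cite{HKOO} conjectured that paths remain the only obstructions when subgraphs are replaced by vertex-minors. This was confirmed by the following theorem, in which $P_t$ is the path on $t$ vertices.

\begin{theorem}[Kwon, McCarty, Oum, and Wollan~\cite{KMOW}]\label{thm:old}
For each $t$ there is a least positive integer $N(t)$ such that all graphs of rank-depth at least $N(t)$ have a vertex-minor isomorphic to $P_t$.
\end{theorem}

The proof in~\cite{KMOW} first bounds the rank-width by the grid theorem of Geelen, Kwon, McCarty, and Wollan~\cite{GKMW}, and then uses a recursion that iterates Ramsey numbers. Since then, M\"ahlmann~\cite{M} has found the unavoidable induced subgraphs of graphs of large rank-depth, and Ahn, Hendrey, Kwon, and Oum~\cite{AHKO} have found the unavoidable pivot-minors. Choi and Oum~\cite{CO} proved the corresponding theorem for linear rank-width and trees, again through the grid theorem. These results are qualitative, and we know of no explicit bound on $N(t)$ in the literature. Our main theorem provides one.

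\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all $t\ge2$, every graph of rank-depth at least $2^{t^C}$ has a vertex-minor isomorphic to $P_t$.
\end{theorem}

Theorem~\ref{thm:main} follows at once from the next two theorems, which replace the two steps of the original proof. We have not tried to optimize the exponents.

\begin{theorem}\label{thm:depth}
For $w\ge1$, every graph of rank-width at most $w$ with no vertex-minor isomorphic to $P_t$ has rank-depth $O(w^5t^{13})$.
\end{theorem}

\begin{theorem}\label{thm:width}
Every graph with no vertex-minor isomorphic to $P_t$ has rank-width $2^{O(t^{104})}$.
\end{theorem}

The closest earlier result to Theorem~\ref{thm:depth} is due to Gollin, Hendrey, Mayhew, and Oum~\cite{GHMO}. They showed that matroids of branch-width at most $w$ with no $M(F_n)$ minor, where $F_n$ is the fan, have branch-depth less than $3(3w)^{2n}$. That bound is exponential in the size of the obstruction, whereas ours is polynomial.

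We do not determine whether $N(t)$ itself is polynomial. The best lower bound we know is $\Omega(t^2)$. We show that any upper bound of the form $2^{o(t)}$ would improve the known exponential bound on the vertex-minor Ramsey number of Ascoli, Frederickson, Frederickson, McFarland, and Post~\cite{AFFMP}.

Section~\ref{sec:prelim} contains definitions and some general lemmas. In Section~\ref{sec:nest} we define the nesting number, which measures how often a connected graph can be split recursively into two anticomplete parts. We show that it is polynomial in $t$ when $P_t$ is excluded. In Section~\ref{sec:proof} we prove Theorems~\ref{thm:depth} and~\ref{thm:width} by deriving large nesting number from each hypothesis. Section~\ref{sec:remarks} discusses lower bounds.

\section{Preliminaries and basic lemmas}\label{sec:prelim}

Graphs are finite and simple, matrices are over $\F$, and $[n]=\{1,\dots,n\}$. We write $A=A(G)$ for the adjacency matrix of $G$. For a matrix $M$, we write $M[X,Y]$ for its $X\times Y$ submatrix, and $M[X]$ for $M[X,X]$. The \emph{trace} of a vertex $v\notin Y$ on $Y$ is the vector $(A(v,y))_{y\in Y}$. A vertex \emph{touches} a set if it lies outside the set and has a neighbor in it. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A set is \emph{connected} if it induces a connected graph.

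\subsection{Vertex-minors}

Local complementation at $v$ produces the graph $G*v$ by complementing the subgraph induced on the neighbors of $v$. Graphs related by local complementations are \emph{locally equivalent}. A \emph{vertex-minor} of $G$ is an induced subgraph of a graph locally equivalent to $G$. Local complementations preserve the vertex sets of components.

We fix $t\ge3$ and call a graph \emph{$t$-free} if it has no vertex-minor isomorphic to $P_t$. The theorems for smaller $t$ follow from the case $t=3$.

A symmetric matrix \emph{represents} $G$ if it agrees with $A(G)$ off the diagonal. For a symmetric matrix $R$, let $G+R$ be the graph represented by $A(G)+R$. It is an \emph{$h$-perturbation} of $G$ if $R$ has rank at most $h$. Recall that a symmetric matrix of rank $k$ has a nonsingular principal $k\times k$ submatrix. The following lemma is standard.

\begin{lemma}\label{lem:schur}
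Let $M$ represent $G$, and let $Y$ and $Z$ be disjoint sets with $M[Y]$ nonsingular. Then $M[Z]+M[Z,Y]M[Y]^{-1}M[Y,Z]$ represents a vertex-minor of $G$.
\end{lemma}
\begin{proof}
If $M(y,y)=1$ for some $y\in Y$, then Gaussian elimination of $y$ gives a matrix representing $G*y-y$. Otherwise, if $Y\ne\emptyset$, then $Y$ contains an edge $yz$, and eliminating $\{y,z\}$ gives a matrix representing $G*y*z*y-\{y,z\}$. Repeat until $Y$ is exhausted, and restrict to $Z$.
\end{proof}

The cases of the next lemma are due to Kwon and Oum and to Kim, Kwon, Oum, and Sivaraman. They are collected in~\cite[Sections 2 and 4]{KMOW}.

\begin{lemma}\label{lem:half}
Let $x_1,\dots,x_t,y_1,\dots,y_t$ be distinct vertices of $G$ such that $x_i$ is adjacent to $y_j$ if and only if $i\le j$. If each of $\{x_1,\dots,x_t\}$ and $\{y_1,\dots,y_t\}$ is a clique or an independent set, then $G$ is not $t$-free.
\end{lemma}

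Campbell et al.~\cite{Cam} showed that a perturbation of many disjoint copies of a graph has that graph as a vertex-minor. We use the following variant.

\begin{lemma}\label{lem:undo}
Let $G$ be an $h$-perturbation of the disjoint union $H$ of $H_1,\dots,H_m$, where $m>h$. Then the disjoint union of some $m-h$ of the $H_i$ is a vertex-minor of $G$.
\end{lemma}
\begin{proof}
Let $G=H+R$ with $R$ of rank at most $h$. Choose a maximal set $Y'$ of vertices, from distinct $H_i$, whose rows in $R$ are linearly independent. Then $\abs{Y'}\le h$. Let $Z$ be the union of the sets $V(H_i)$ that miss $Y'$.

By maximality, the rows of $Y'$ span those of $Z$. So $R[Z\cup Y']$ and $R[Y']$ have the same rank. Choose $Y\subseteq Y'$ such that $R[Y]$ is nonsingular of this rank. Then $R[Z]=R[Z,Y]R[Y]^{-1}R[Y,Z]$. No vertex of $Y$ has a neighbor in $H[Y\cup Z]$, so Lemma~\ref{lem:schur} applied to $A(H)+R$ yields $H[Z]$.
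\end{proof}

\subsection{Rank-depth and rank-width}

The \emph{cut-rank} $\rho_G(S)$ is the rank of $A[S,V(G)\setminus S]$. Consider trees whose set of leaves is $V(G)$. The \emph{rank-depth} of $G$ is the least $k$ for which there is such a tree of radius at most $k$ with the following property: for each non-leaf node $v$, the leaves in any union of components of the tree minus $v$ form a set of cut-rank at most $k$. A \emph{rank-decomposition} is such a tree with all degrees one or three. Its \emph{width} is the largest cut-rank of the set of leaves on one side of an edge, and the \emph{rank-width} of $G$ is the least possible width. Both parameters are zero if $\abs{V(G)}\le1$.

Neither parameter increases under taking vertex-minors, and the rank-width is at most the rank-depth~\cite{DKO,O}. An $h$-perturbation changes every cut-rank by at most $h$, and so it changes the rank-depth by at most $h$.

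\begin{lemma}[{\cite[Section 2]{KMOW}}]\label{lem:merge}
A graph of rank-depth $m$ has a component of rank-depth at least $m-1$. If $m,w\ge1$, both $G[S]$ and $G-S$ have rank-depth at most $m$, and $\rho_G(S)\le w$, then $G$ has rank-depth at most $m+w+1$.
\end{lemma}

\begin{lemma}\label{lem:pieces}
Suppose that a rank-decomposition of width at most $w$ is split into $q$ subtrees by deleting edges. Then at least $q/2$ of the subtrees meet $V(G)$ in a set of cut-rank at most $3w$.
\end{lemma}
\begin{proof}
Only $q-1$ edges are deleted, so at least half of the subtrees are incident with at most three of them. Cut-rank is symmetric and subadditive.
\end{proof}

A set $Z$ is \emph{well-linked} if $\rho_G(S)\ge\min(\abs{Z\cap S},\abs{Z\setminus S})$ for all $S\subseteq V(G)$.

\begin{theorem}[Oum and Seymour~\cite{OS}]\label{thm:linked}
For $k\ge2$, a graph of rank-width more than $k$ has a well-linked set of size $k$.
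\end{theorem}

\subsection{Two Ramsey-type lemmas}

\begin{lemma}\label{lem:vc}
Let $G$ be $t$-free and let $d=320t^3$. For every $X\subseteq V(G)$, the vertices outside $X$ have at most $(\abs X+1)^d$ distinct traces on $X$.
\end{lemma}
\begin{proof}
Suppose not. By the Sauer--Shelah lemma~\cite{Sa}, there are a $d$-element set $D\subseteq X$ and a set $F$ of $2^d$ vertices outside $X$ with distinct traces on $D$. We identify the vertices of $F$ with these traces. Split $D$ into $s=320t^2$ sets $D_1,\dots,D_s$ of size $t$. For $x\in\F^D$, let $q_i(x)\in\F^{\binom t2}$ list the entries of $xx\T[D_i]$ above the diagonal.

Start with $\sigma_0=\sigma_1=0$ and subspaces $S_{c,i}=0$, for $c\in\{0,1\}$ and $i\in[s]$. Repeat the following until some $S_{c,i}$ is the whole space.
\begin{itemize}
\item Choose $x\in F$ such that, for each $c$, we have $q_i(x+\sigma_c)\notin S_{c,i}$ for at least $s/8$ indices $i$.
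\item Replace $F$ by the larger of the sets of non-neighbors and of neighbors of $x$ in $F\setminus\{x\}$. Give $x$ the color $c=0$ or $c=1$, respectively.
\item If $x$ is the first vertex of color $1$, set $\sigma_1=x$. Otherwise add $q_i(x+\sigma_c)$ to the span $S_{c,i}$ for every $i$.
\end{itemize}
Every step but one increases $\sum_i\dim S_{c,i}$ by at least $s/8$ for some $c$. So there are at most $8t^2$ steps, and $\abs F\ge3^{-8t^2}2^d$ throughout.

We check that $x$ can be chosen. A nonzero multilinear polynomial of degree two is nonzero on at least a quarter of all points. Hence, for uniformly random $x\in\F^D$ and fixed $c$, the events $q_i(x+\sigma_c)\notin S_{c,i}$ are independent and each has probability at least $1/4$. By Chernoff's bound, the fraction of unsuitable $x$ is at most $2e^{-s/32}<3^{-8t^2}$.

The vertices of color $0$ are independent. Those of color $1$ form a clique, and local complementation at the first of them makes the others independent, with traces $x+\sigma_1$. So we obtain an independent set whose vectors $q_i$ span the whole space for some $i$. Local complementations at a suitable subset of it turn the graph on $D_i$ into a path, a contradiction.
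\end{proof}

A \emph{$(K,r)$-tree} is a rooted tree in which all leaves have depth $r$ and all other nodes have $K$ children. The proof of the next lemma follows the idea, familiar from stable graphs~\cite{MS}, that repeated splitting produces a half-graph.

\begin{lemma}\label{lem:ramsey}
For all $k\ge2$ and $r,\Lambda\ge1$, there is $K$ with $\log K=O\bigl(tr^2\Lambda^2(\Lambda^2+\log k)\bigr)$ for which the following holds. Let $G$ be $t$-free, and assign a tuple $(\alpha_1,\dots,\alpha_\Lambda)\in V(G)^\Lambda$ to each leaf $\alpha$ of a $(K,r)$-tree. Then there are a $(k,r)$-subtree and symmetric $\Lambda\times\Lambda$ matrices $\Phi_0,\dots,\Phi_{r-1}$ such that
\[A(\alpha_a,\beta_b)=\Phi_j(a,b)\quad\text{for all }a,b\in[\Lambda]\]
whenever $\alpha$ and $\beta$ are distinct leaves of the subtree whose least common ancestor has depth $j$.
\end{lemma}
\begin{proof}
The \emph{size} at a node $v$ of a set $F$ of leaves is the largest $s$ such that $F$ contains all leaves of a complete $s$-ary tree rooted at $v$. It is $0$ if $F$ has no leaf below $v$, and $\infty$ if $v\in F$. Size is subadditive. Indeed, if $F\cup F'$ has size at least $s+s'+1$, then induction on the height and the pigeonhole principle show that $F$ has size more than $s$ or $F'$ has size more than $s'$.

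Let $C=2^{r\Lambda^2+1}$, $D=2Cr\Lambda^2k^r$, and $K=(2D)^{8(t+1)r\Lambda^2+1}$. We proceed in rounds. Each round starts with a $(\kappa,r)$-subtree $T$, where $\kappa$ is a positive power of $2D$. Initially $\kappa=K$.

Let $\alpha$ be a leaf of $T$, with ancestor $v$ at depth $j<r$. Let $H_\alpha(j,a,b)$ be the set of $c\in\F$ for which the leaves $\beta$ of $T$ with $A(\alpha_a,\beta_b)=c$ form a set of size at least $\kappa/D$ at $v$. It is nonempty by subadditivity. If $1\in H_\alpha(j,a,b)$ and $0\in H_\alpha(j,b,a)$ for some triple $(j,a,b)$, color $\alpha$ with one such triple. Otherwise there are symmetric matrices $\Phi_j$ with $H_\alpha(j,a,b)=\{\Phi_j(a,b)\}$ for all $j,a,b$, and we color $\alpha$ with $(\Phi_0,\dots,\Phi_{r-1})$. There are at most $C$ colors, so some $(\kappa/C,r)$-subtree $T'$ has all its leaves of one color.

\medskip\noindent\emph{Case 1: the color is $(\Phi_0,\dots,\Phi_{r-1})$.}
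Put $s_j=\kappa/C-j\kappa/(2Cr)$, and note that $s_r\ge k$. We claim that if a set $F$ of leaves of $T'$ has size at least $s_j$ at a node $v$ of depth $j$, then $F$ contains the leaves of a $k$-ary tree rooted at $v$ with the required property. For $j=0$ this proves the lemma.

The claim is trivial for $j=r$. For $j<r$, choose the $k$ children of $v$ and their subtrees one at a time. Before each choice, remove from $F$ every $\beta$ with $A(\alpha_a,\beta_b)\ne\Phi_j(a,b)$ for some $a,b$ and some leaf $\alpha$ already chosen below $v$. In total this lowers the size at $v$ by at most $k^r\Lambda^2\kappa/D=s_j-s_{j+1}$. So the remaining set has size at least $s_{j+1}$ at an unused child, and we apply induction there.

\medskip\noindent\emph{Case 2: the color is $(j,a,b)$.}
For each node $v$ of $T'$ at depth $j$, pick a leaf $\alpha$ of $T'$ below $v$.
\begin{itemize}
\item If this triple has occurred in an even number of earlier rounds, record $x=\alpha_a$ at $v$. Keep the leaves $\beta$ of $T$ below $v$ with $A(x,\beta_b)=1$, and split them according to $A(x,\beta_a)$.
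\item Otherwise record $y=\alpha_b$ at $v$. Keep the leaves $\beta$ of $T$ below $v$ with $A(y,\beta_a)=0$, and split them according to $A(y,\beta_b)$.
\end{itemize}
One of the two parts has size at least $\kappa/(2D)$ at $v$. Keep only that part, and call the value defining it the \emph{sign} of the recorded vertex. Together with the top of $T'$, the kept parts contain a $(\kappa/(2D),r)$-subtree, with which we start the next round.

\medskip
By the choice of $K$, it remains to show that no triple occurs in $8(t+1)$ rounds. Otherwise, a surviving node has recorded $x_1,y_1,\dots,x_n,y_n$ for this triple, where $n=4(t+1)$, and $x_i$ is adjacent to $y_l$ if and only if $i\le l$. Pass to $t+1$ indices, renumbered $1,\dots,t+1$, on which the $x_i$ have a common sign and the $y_i$ have a common sign. Then each of the two sets is a clique or an independent set.

The $x_i$ are distinct, the $y_i$ are distinct, and $x_i\ne y_l$ for $i\le l$. Suppose that $x_l=y_i$ with $i<l\le t$. Then $x_i$ is adjacent to $x_l$, so the $x$'s form a clique and $x_l$ is adjacent to $x_{t+1}$. But $y_i$ is not adjacent to $x_{t+1}$. Hence the first $t$ pairs consist of distinct vertices, contrary to Lemma~\ref{lem:half}.
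\end{proof}

\section{The nesting number}\label{sec:nest}

The \emph{nesting number} $\nu(G)$ of a nonempty graph is defined recursively. Always $\nu(G)\ge0$. We have $\nu(G)\ge k+1$ if and only if some component of $G$ has a vertex-minor that is the disjoint union of two graphs of nesting number at least $k$.

The nesting number does not increase under taking vertex-minors, and it is attained by a component. If $\nu(G)\ge k+j$, then by induction $G$ has a vertex-minor that is the disjoint union of $2^j$ connected graphs of nesting number at least $k$. For a set $B$ of vertices we write $\nu(B)$ for $\nu(G[B])$. This section proves the following.

\begin{proposition}\label{prop:nest}
Every nonempty $t$-free graph has nesting number $O(t^{12})$.
\end{proposition}

We first find a vertex that touches many deeply nested parts. We use the theorem of Gy\'arf\'as~\cite{Gy} that a graph with no induced $P_t$ and with clique number at most $n$ has chromatic number at most $(t-1)^{n-1}$. Let $\ell(n)=\lceil t\log_2(4nt^n)\rceil$.

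\begin{lemma}\label{lem:star}
Let $G$ be connected and $t$-free, with $\nu(G)\ge k+\ell(n)$. Then some graph locally equivalent to $G$ has $n$ pairwise anticomplete connected sets of nesting number at least $k$, and a vertex touching all of them.
\end{lemma}
\begin{proof}
Suppose not. After local complementations, $G$ has at least $(4nt^n)^t$ pairwise anticomplete connected sets of nesting number at least $k$. Call them blocks. Fix a vertex $z$. Every block has distance at most $t-2$ from $z$. We show that $m\ge2$ blocks can be replaced by at least $m/(4nt^n)$ blocks, each containing an old block and closer to $z$ than that block. Doing this $t-1$ times gives a contradiction.

Discard the block containing $z$, if there is one. For every other block $B$, choose a vertex $x_B$ that touches $B$ and is closer to $z$. It lies in no block and touches fewer than $n$ blocks. The underlying graph of a digraph with out-degrees less than $n$ is $2n$-colorable. So we can keep a fraction $1/(2n)$ of these blocks such that $x_B$ touches no kept block other than $B$.

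Suppose that $n+1$ of the vertices $x_B$ form a clique. After local complementation at one of them, that vertex touches $n$ pairwise anticomplete connected sets $B\cup\{x_B\}$, contrary to our assumption. Thus, by Gy\'arf\'as's theorem, a fraction $t^{-n}$ of the vertices $x_B$ form an independent set. The corresponding sets $B\cup\{x_B\}$ are the new blocks.
\end{proof}

Let $B$ and $Y$ be disjoint sets of vertices. A \emph{move} of $B$ on $Y$ is a matrix $M[Y,S]M[S]^{-1}M[S,Y]$, where $M$ represents $G$, $S\subseteq B$, and $M[S]$ is nonsingular. For a subspace $U\subseteq\F^Y$, let $\Sym(U)$ be the span of the matrices $uu\T$ with $u\in U$.

\begin{lemma}\label{lem:moves}
Let $B$ be connected, and let $U$ be the span of the traces on $Y$ of the vertices of $B$. Then the span of the moves of $B$ on $Y$ contains $\Sym(U)$.
\end{lemma}
\begin{proof}
Let $u_a$ be the trace of $a\in B$. The space $\Sym(U)$ is spanned by the matrices $u_au_a\T$ and $u_au_b\T+u_bu_a\T$. The former are moves with $S=\{a\}$.

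For the latter, let $S$ be the vertex set of a shortest path from $a$ to $b$ in $G[B]$. Choose the diagonal entries of $M[S]$ in order so that all its leading principal minors are $1$. As $M[S]$ is tridiagonal, the $(a,b)$-entry of its inverse is $1$. So the move equals $u_au_b\T+u_bu_a\T$ plus terms of the two kinds above for single vertices and for closer pairs. Apply induction on the distance.
\end{proof}

A \emph{chain} is a graph $\Gamma$ on $[r]$ in which $j$ is adjacent to $j+1$ for all $j<r$. Other edges are allowed. We write $u|_j$ for the restriction of a vector $u$ to $[j]$, write $u(j)$ for its $j$-th coordinate, and write $e_j$ for the $j$-th unit vector. Let $c_j$ be the trace of $j$ on $[j-1]$ in $\Gamma$, and put
\[U_j=\operatorname{span}\{c_i|_j:i>j\}\subseteq\F^{[j]},\qquad C_j=c_j+U_j|_{j-1}.\]
Thus $U_{j-1}$ is spanned by $c_j$ and $U_j|_{j-1}$, and it contains $C_j$. A \emph{variant} of $\Gamma$ on $[j]$ is a graph on $[j]$ in which the trace of each $i$ on $[i-1]$ belongs to $C_i$.

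\begin{lemma}\label{lem:chain}
Let $n=t(r^2+1)$. If $G$ is $t$-free and $\nu(G)\ge r\ell(n)$, then there is a chain on $[r]$ all of whose variants on $[r]$ are isomorphic to vertex-minors of $G$.
\end{lemma}
\begin{proof}
We apply local complementations to $G$ and choose vertices $y_1,\dots,y_r$ and connected sets $Q_0\supseteq\dots\supseteq Q_r$ with $\nu(Q_j)\ge(r-j)\ell(n)$. For $j\ge1$, the vertex $y_j$ will lie in $Q_{j-1}$ and touch $Q_j$. Let $W_j\subseteq\F^{[j]}$ be the span of the traces of the vertices of $Q_j$ on $\{y_1,\dots,y_j\}$. Once $Q_j$ is chosen, all local complementations are at vertices of $Q_j$. They do not change $W_j$ and they keep $Q_j$ connected.

Let $Q_0$ be a component of largest nesting number, and suppose that $Q_j$ has been chosen for some $j<r$. Lemma~\ref{lem:star}, applied to $G[Q_j]$, gives $n$ pairwise anticomplete connected blocks in $Q_j$ of nesting number at least $(r-j-1)\ell(n)$, and a vertex $y\in Q_j$ touching all of them.

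If $j=0$, put $y_1=y$ and keep any $r^2+1$ blocks. Otherwise let $z_0z_1\cdots z_m$ be a shortest path from $y_j$ to $y$ in $G[Q_j\cup\{y_j\}]$. It has fewer than $t$ vertices. Assign each block to the first $z_i$ having a neighbor in it, and keep $r^2+1$ blocks assigned to the same $z_i$. None of $z_0,\dots,z_i$ lies in a kept block. If $i=0$, put $y_{j+1}=y$. If $i>0$, put $y_{j+1}=z_i$ and locally complement at $z_1,\dots,z_{i-1}$ in turn. This makes $y_j$ adjacent to $y_{j+1}$ and changes no edge incident with a kept block.

Now choose a maximal linearly independent family of moves on $\{y_1,\dots,y_{j+1}\}$, each from a different kept block. It has at most $r^2$ members. Call the blocks used \emph{side blocks}, and let $Q_{j+1}$ be an unused kept block. By maximality and Lemma~\ref{lem:moves}, the chosen moves span a space containing $\Sym(W_{j+1})$. The side blocks are anticomplete to $Q_{j+1}$, so later steps do not affect them or their moves. For $j\ge1$, the following also persists through later steps:
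\begin{equation}\label{eq:link}
\text{$y_j$ is adjacent to $y_{j+1}$, or $y_j$ touches $Q_{j+1}$.}
\end{equation}

At the end, identify $y_j$ with $j$, and let $\Gamma_0$ be the graph induced on $[r]$. The trace of $j+1$ on $[j]$ lies in $W_j$, and $W_{j+1}|_j\subseteq W_j$. All side blocks are pairwise anticomplete, and those chosen with $Q_j$ have no neighbors among $y_{j+1},\dots,y_r$. So Lemma~\ref{lem:schur} shows that $\Gamma_0+R$ is a vertex-minor of $G$ for every $R\in\sum_j\Sym(W_j)$, where matrices are padded with zeros.

Since $y_j$ touches $Q_j$, the space $W_j$ is spanned by vectors $u$ with $u(j)=1$. For such $u$, put $u'=u|_{j-1}\in W_{j-1}$. Adding $uu\T+u'u'^{\mathsf T}$ adds $u'$ to the trace of $j$ on $[j-1]$ and changes no other edge. Thus, independently for each $j$, we may add any vector of $W_j|_{j-1}$ to that trace. By~\eqref{eq:link}, one of the resulting graphs is a chain $\Gamma$. Its spaces satisfy $U_j\subseteq W_j$, so all its variants are among the resulting graphs.
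\end{proof}

\begin{lemma}\label{lem:variant}
If $r=3t^3$, then every chain on $[r]$ has a variant on $[r]$ that is not $t$-free.
\end{lemma}
\begin{proof}
Suppose that all variants on $[r]$ are $t$-free. If $\dim U_j\ge t$ for some $j$, then there is a set $W$ of $t$ coordinates on which $U_j$ takes all values. For each $i\in W$, the set $C_i$ then takes all values on $W\cap[i-1]$. So some variant induces a path on $W$. Hence $\dim U_j<t$ for all $j$.

For $v\in U_j$, say that $(j,v)$ \emph{has length $m$} if the following holds for every variant $\Gamma'$ on $[j]$. Add to $\Gamma'$ a path on $m$ new vertices, where one end (the \emph{head}) has trace $v$ on $[j]$ and the other new vertices have trace $0$. Then the resulting graph is isomorphic to a vertex-minor of some variant on $[r]$. Every pair has length $0$, and no pair has length $t$.

Let $2\le j<r$, and suppose that $(j,v)$ has length $m$. Write $v'=v|_{j-1}$. We claim the following.
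\begin{enumerate}[(a)]
\item $(j-1,v')$ has length $m$.
\item If $v=e_j$, then $(j-1,u)$ has length $m+1$ for all $u\in C_j$.
\item If $v(j)=1$, then $(j-1,u)$ has length $m$ for all $u\in C_j$.
\item If $v(j)=1$ and $c_j\in U_j|_{j-1}$, then $(j-1,v')$ has length $m+1$.
\end{enumerate}
Let $\Gamma'$ be a variant on $[j-1]$. For (a), extend it to a variant on $[j]$ and later delete $j$. For (b), give $j$ the trace $u$ and make it the new head.

If $m=0$, then (c) is trivial, and (d) follows by giving $j$ the trace $v'$. So let $m\ge1$. For $c\in C_j$, the graph $\Gamma'+cc\T$ is also a variant, because $c|_i\in U_i$ for all $i<j$. Extend it by giving $j$ the trace $c$, attach the path, and locally complement at $j$. This restores $\Gamma'$ and changes the trace of the head on $[j-1]$ to $v'+c$. For (c), take $c=u+v'$ and delete $j$. For (d), take $c=v'$ and make $j$ the new head. This proves the claims.

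Call $j$ \emph{pure} if $e_j\in U_j$. We show that any $2t^2$ consecutive indices in $\{2,\dots,r-1\}$ include a pure one. If not, then the restriction map $U_j\to U_{j-1}$ is injective for each of these indices. It is bijective unless $c_j\notin U_j|_{j-1}$. As dimensions are less than $t$, this exception occurs at most $t-1$ times. So there are $2t$ consecutive indices $a+1,\dots,a+2t$ without an exception.

For each $j$ among them, $c_{j+1}(j)=1$, and $c_{j+1}\in U_j$ is the restriction of a vector in $U_{a+2t}$. By averaging, some $v\in U_{a+2t}$ has at least $t$ ones in these $2t$ coordinates. Applying (d) at these ones and (a) at the other indices shows that $(a,v|_a)$ has length $t$, a contradiction.

Next, let $i$ and $j$ be pure with $2\le i\le j-t$. We show that if $(j,e_j)$ has length $m$, then $(i,e_i)$ has length $m+1$. By (b), the pair $(j-1,u)$ has length $m+1$ for all $u\in C_j$. Since $c_s\in C_s$ and $c_s(s-1)=1$, repeated use of (c) shows that $(s-1,u)$ has length $m+1$ whenever $i<s\le j$ and $u\in C_s$. Put $V_s=U_s|_i$. By (a), the pair $(i,u)$ has length $m+1$ for all $u\in c_s|_i+V_s$. Now
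\[V_j\subseteq\dots\subseteq V_i=U_i\qquad\text{and}\qquad V_{s-1}=V_s\cup(c_s|_i+V_s).\]
As $\dim U_i<t\le j-i$, we have $V_{s-1}=V_s$ for some $s$, and then $c_s|_i+V_s=V_s$. This coset and the cosets for smaller $s$ cover $U_i$. In particular, $(i,e_i)$ has length $m+1$.

Finally, since $r-2\ge t(2t^2+t)$, there are $t$ pure indices in $\{2,\dots,r-1\}$ that pairwise differ by at least $t$. For the smallest of them, say $i$, the pair $(i,e_i)$ has length $t-1$. Now (b) gives a pair of length $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nest}]
Let $r=3t^3$ and $n=t(r^2+1)=O(t^7)$. By Lemmas~\ref{lem:chain} and~\ref{lem:variant}, every nonempty $t$-free graph $G$ has $\nu(G)<r\ell(n)=O(t^{11}\log t)$.
\end{proof}

\section{The proofs}\label{sec:proof}

\subsection{Graphs of small rank-width}

\begin{proposition}\label{prop:depth}
For $w\ge1$ there is $\Delta=O(w^5t)$ such that every $t$-free graph of rank-width at most $w$ and rank-depth at least $(k+1)\Delta$ has nesting number at least $k$.
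\end{proposition}
\begin{proof}
Put $\Lambda=3w$. Let $K$ be given by Lemma~\ref{lem:ramsey} for tuples of length $\Lambda$ and a $(\Lambda+2,1)$-subtree. Put $j=\lceil\log_2(2K)\rceil=O(w^4t)$ and $\Delta=1+j(2w+2)+\Lambda$.

We use induction on $k$, the case $k=0$ being trivial. By Lemma~\ref{lem:merge}, we may replace the graph by a component $G$ of rank-depth at least $(k+1)\Delta-1$. Fix a rank-decomposition of $G$ of width at most $w$. By the \emph{depth} of a subtree we mean the rank-depth of the subgraph of $G$ induced on the vertices in that subtree.

A subtree of depth $m\ge2w+4$ has an edge both of whose sides have depth at least $m-2w-2$. If not, direct each edge away from a side of depth at most $m-2w-3$, and consider a sink. It divides the vertices into at most three parts, each of rank-depth at most $m-2w-3$ and of cut-rank at most $w$ within their union. Two applications of Lemma~\ref{lem:merge} then bound the depth by $m-1$, a contradiction.

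Splitting all current subtrees $j$ times gives $2^j\ge2K$ subtrees of depth at least $k\Delta+\Lambda$. By Lemma~\ref{lem:pieces}, there are disjoint sets $X_1,\dots,X_K$ with $\rho_G(X_i)\le\Lambda$ such that each $G[X_i]$ has rank-depth at least $k\Delta+\Lambda$.

For each $i$, choose a tuple of $\Lambda$ vertices of $X_i$ whose rows span the rows of $A[X_i,V(G)\setminus X_i]$. For $x\in X_i$, let $\lambda(x)\in\F^\Lambda$ express the row of $x$ in terms of this tuple. By Lemma~\ref{lem:ramsey}, there are $\Lambda+2$ of the sets and a symmetric matrix $\Phi$ such that $A(x,y)=\lambda(x)\T\Phi\lambda(y)$ whenever $x$ and $y$ lie in two different ones.

So the union of these sets induces a $\Lambda$-perturbation of a disjoint union of $\Lambda+2$ graphs $H_i$, where $H_i$ is a $\Lambda$-perturbation of $G[X_i]$. By Lemma~\ref{lem:undo}, the disjoint union of two of the $H_i$ is a vertex-minor of $G$. Both are $t$-free, with rank-width at most $w$ and rank-depth at least $k\Delta$. By induction, both have nesting number at least $k-1$. As $G$ is connected, $\nu(G)\ge k$.
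\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Combine Propositions~\ref{prop:nest} and~\ref{prop:depth}.
\end{proof}

\subsection{Graphs of large rank-width}

Let $X\subseteq V(G)$. An \emph{$X$-flip} is a graph $(G-X)+R$, where $R$ is symmetric and $R(x,y)$ depends only on the traces of $x$ and $y$ on $X$. An \emph{$X$-connector} between $z$ and $z'$ is a set $Q\subseteq V(G)\setminus X$ of at most $14t$ vertices such that, for every $X$-flip $G'$, the vertices $z$ and $z'$ lie in one component of $G'[Q]$. An $X$-connector is also an $X_0$-connector for every $X_0\subseteq X$.

The next lemma is a version of the metric conversion lemma of Bonnet et al.~\cite[Lemma 8]{Bon}. We include a proof because we need the bound on the rank.

\begin{lemma}\label{lem:metric}
Suppose that the vertices outside $X$ have $p$ distinct traces on $X$. Then $G-X$ has a $2p^2$-perturbation $G^\circ$ with the following property. For every edge $uv$ of $G^\circ$ there is a set $Q\subseteq V(G)\setminus X$ of at most seven vertices such that $u$ and $v$ lie in one component of $G'[Q]$ for every $X$-flip $G'$.
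\end{lemma}
\begin{proof}
Partition $V(G)\setminus X$ by traces. For classes $P$ and $P'$, let $B$ be the bipartite graph between them, or $G[P]$ if $P=P'$. Let $\overline B$ be its bipartite or ordinary complement, respectively. Each $X$-flip contains $B$ or $\overline B$, and each pair in question is an edge of one of the two.

We modify $B$ by a matrix of rank at most two, and at most one if $P=P'$, so that the ends of each resulting edge have distance at most six in both $B$ and $\overline B$. This suffices, since the total rank is at most $4\binom p2+p\le2p^2$.

If one of $B$ and $\overline B$ has diameter at most six, take the other. This covers the case $P=P'$, since a graph or its complement has diameter at most three. So assume that $P\ne P'$ and that $\overline B$ does not have diameter at most six. If all non-isolated vertices $u\in P$ and $v\in P'$ have distance at most five in $B$, then complement $B$ between its non-isolated vertices.

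Otherwise take non-isolated vertices $u\in P$ and $v\in P'$ at distance more than five in $B$, and put $S=N_B(v)$ and $S'=N_B(u)$. In $\overline B$, the set $S\cup S'$ induces a complete bipartite graph, and the remaining vertices induce a graph of diameter at most three. Hence no edge of $\overline B$ joins these two sets. So in $B$, the set $S$ is complete to $P'\setminus S'$, and $S'$ is complete to $P\setminus S$. An edge of $B$ between $P\setminus S$ and $P'\setminus S'$ would give a walk of length five from $u$ to $v$. Thus $B$ is the disjoint union of two complete bipartite graphs. It has rank two, and we delete all its edges.
\end{proof}

As in the work of M\"ahlmann~\cite{M}, vertices that are pairwise far apart yield either many anticomplete long paths or many components.

\begin{lemma}\label{lem:connector}
Let $Z$ be a well-linked set in a $t$-free graph $G$, let $\abs X\le h$, and let $g=6(h+1)^{640t^3}$. Then among any $g$ vertices of $Z\setminus X$, two are joined by an $X$-connector.
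\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:vc} and~\ref{lem:metric}, we obtain a $q$-perturbation $G^\circ$ of $G-X$ with $q=g/3$. If two of the $g$ vertices have distance at most $2t$ in $G^\circ$, then the union of the sets $Q$ for the edges of a shortest path is an $X$-connector.

Otherwise the balls of radius $t-1$ around these vertices are pairwise anticomplete in $G^\circ$. A ball that is not a component of $G^\circ$ contains an induced $P_t$. By Lemma~\ref{lem:undo}, there are at most $q$ such balls. Let $s=q+h+1\le g/2$, and let $S$ be the union of $s$ balls that are components. Then $\rho_G(S)\le q+h<s$, although both $S$ and its complement contain at least $s$ vertices of $Z$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:width}
For $r\ge2$ there is $f$ with $\log f=O(r^8t^8)$ such that every $t$-free graph of rank-width more than $f$ has nesting number at least $r-2$.
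\end{proposition}
\begin{proof}
Put $L=14t$, $\Lambda=rL$, and $k=2\Lambda+3$. Let $K$ be given by Lemma~\ref{lem:ramsey} for $k,r,\Lambda$. Put $h=LK^{r+1}$, let $g$ be as in Lemma~\ref{lem:connector}, and put $f=(4g)^{r+1}$. Then $\log K=O(r^6t^5)$, $\log g=O(r^7t^8)$, and $\log f=O(r^8t^8)$. By Theorem~\ref{thm:linked}, the given graph $G$ has a well-linked set $Z$ of size $f$.

\medskip\noindent\emph{Step 1: a tree of connectors.}
We label a $(K,r)$-tree in which the children of each node are ordered. Each node $v$ receives a vertex $z_v\in Z$. Each non-root node $u$ receives an $\emptyset$-connector $Q_u$ between $z_u$ and the vertex of its parent. Let $I(v)$ be the union of the sets $Q_u$ over all proper descendants $u$ of $v$. We require that
\begin{equation}\label{eq:robust}
\begin{gathered}
\text{if $v'$ is an earlier sibling of $v$ and $u$ is a proper descendant of $v$,}\\
\text{then $Q_u$ is an $I(v')$-connector.}
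\end{gathered}
\end{equation}

Let $n_j$ be the number of non-root nodes of a $(K,j)$-tree. We prove the following by induction on $j\le r$. Suppose that $Z'\subseteq Z$ has at least $(4g)^{j+1}$ vertices and that $\abs X+Ln_j\le h$. Then a $(K,j)$-tree can be labelled as above so that all $z_v$ lie in $Z'$ and all $Q_u$ are $X$-connectors. The case $j=r$, $Z'=Z$, $X=\emptyset$ is what we need.

The case $j=0$ is trivial. For $j\ge1$, join two vertices of $Z'\setminus X$ if there is an $X$-connector between them. By Lemma~\ref{lem:connector}, this graph has no independent set of size $g$. So some vertex $z$ has a neighborhood $Z''$ of size at least $(\abs{Z'}-h)/g-1\ge(4g)^j$. Give $z$ to the root.

Label the subtrees of the children $v_1,\dots,v_K$ in order. For $v_i$, use the induction hypothesis with $Z''$ and $X\cup I(v_1)\cup\dots\cup I(v_{i-1})$, which is possible because $n_j\ge Kn_{j-1}$. Then let $Q_{v_i}$ be an $X$-connector between $z$ and $z_{v_i}\in Z''$. This completes the induction.

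\medskip\noindent\emph{Step 2: making the tree uniform.}
To each leaf assign the tuple of length $\Lambda$ that lists the sets $Q_u$ on its path from the root, in order of depth, each padded to $L$ entries by repetitions. Apply Lemma~\ref{lem:ramsey}. From now on we work in the resulting $(k,r)$-subtree and compute $I(v)$ in it. Property~\eqref{eq:robust} still holds.

Let $v$ be a node of depth $j\le r-2$, with children $v_0,\dots,v_{k-1}$ in order. The sets $I(v_i)$ are pairwise disjoint by~\eqref{eq:robust}. Put $J(v)=\bigcup_{i\ge1}I(v_i)$. Each vertex of $I(v_i)$ has the form $\alpha_a$ for some leaf $\alpha$ below $v_i$ and some $a>(j+1)L$. For $x=\alpha_a$ and $y=\beta_b$ in $J(v)$, written in this form, define $R_v(x,y)=\Phi_j(a,b)$.

If $\gamma$ is a leaf below $v_0$, then $\gamma_a,\gamma_b\in I(v_0)$ and
\[\Phi_j(a,b)=A(x,\gamma_b)=A(\gamma_a,y).\]
Hence $R_v(x,y)$ is well defined and depends only on the traces of $x$ and $y$ on $I(v_0)$. The matrix $R_v$ is symmetric, has rank at most $\Lambda$, and agrees with $A$ between distinct sets $I(v_i)$. So
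\begin{equation}\label{eq:union}
G[J(v)]+R_v\text{ is the disjoint union of graphs }F(v_1),\dots,F(v_{k-1}),
\end{equation}
where $F(v_i)$ has vertex set $I(v_i)$.

Each $F(v_i)$ is an induced subgraph of an $I(v_0)$-flip. By~\eqref{eq:robust}, the vertices $z_u$, for $u$ equal to or below $v_i$, therefore lie in a single component of $F(v_i)$. Call this component $F^*(v_i)$.

\medskip\noindent\emph{Step 3: the nesting number.}
We claim that $\nu(F^*(u))\ge r-1-j$ for every node $u$ of depth $j\in[r-1]$ that is not a first child. This is trivial for $j=r-1$. Let $j\le r-2$, let $v$ be the parent of $u$, and let $u_0,\dots,u_{k-1}$ be the children of $u$.

The subgraph of $F(u)$ induced on $J(u)$ is $G[J(u)]+R_v[J(u)]$. By~\eqref{eq:union} for $u$, it is a $2\Lambda$-perturbation of the disjoint union of the $2\Lambda+2$ graphs $F(u_1),\dots,F(u_{k-1})$. By Lemma~\ref{lem:undo}, the disjoint union of $F^*(u_a)$ and $F^*(u_b)$ is a vertex-minor of $F(u)$ for some distinct $a,b\ge1$. These two graphs are connected, and they contain the vertices $z_{u_a}$ and $z_{u_b}$ of $F^*(u)$. So their disjoint union is a vertex-minor of $F^*(u)$, and the claim follows by induction.

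Finally, apply Lemma~\ref{lem:undo} to~\eqref{eq:union} at the root. It shows that $F(u)$ is a vertex-minor of $G$ for some node $u$ of depth one that is not a first child. Hence $\nu(G)\ge r-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
By Proposition~\ref{prop:nest}, there is $r=O(t^{12})$ such that no $t$-free graph has nesting number at least $r-2$. Apply Proposition~\ref{prop:width} with this $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:width}, a $t$-free graph has rank-width at most some $w=2^{O(t^{104})}$. By Theorem~\ref{thm:depth}, its rank-depth is $O(w^5t^{13})=2^{O(t^{104})}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{A lower bound}

Ascoli et al.~\cite{AFFMP} showed that, with high probability, a uniformly random graph on $n$ vertices has no edgeless vertex-minor on $k$ vertices, for some $k=O(\sqrt n)$. Such a graph is $2k$-free. With high probability its rank-width is $n/3-O(1)$, by a theorem of Lee, Lee, and Oum~\cite{LLO}. Therefore
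\[\Omega(t^2)\le N(t)\le2^{t^{O(1)}}.\]

\subsection{Is $N(t)$ polynomial?}

The \emph{vertex-minor Ramsey number} $R_{\mathrm{vm}}(k)$ is the least $n$ such that every graph on $n$ vertices has an edgeless vertex-minor on $k$ vertices. Ascoli et al.~\cite{AFFMP} proved that $R_{\mathrm{vm}}(k)\le2^k-1$ and conjectured a polynomial bound. By the next proposition, a bound $N(t)\le2^{o(t)}$ would give $R_{\mathrm{vm}}(k)\le2^{o(k)}$, and a polynomial bound on $N(t)$ would prove their conjecture.

\begin{proposition}
For all $k\ge1$, we have $R_{\mathrm{vm}}(k)\le21k\,N(2k)$.
\end{proposition}
\begin{proof}
Let $w=N(2k)$, and let $G$ have $21kw$ vertices. We may assume that $G$ has no vertex-minor isomorphic to $P_{2k}$, so that its rank-width is at most $w$.

Root a rank-decomposition, and repeatedly cut off a minimal rooted subtree containing more than $3w$ vertices of $G$. Each such subtree contains at most $9w$ vertices of $G$. Join any remainder to the last subtree. This gives at least $2k$ subtrees. By Lemma~\ref{lem:pieces}, there are disjoint sets $X_1,\dots,X_k$ with $\rho_G(X_i)<\abs{X_i}$.

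Each $X_i$ has a nonempty subset $S_i$ whose rows sum to zero outside $X_i$. Choose $M$ representing $G$ so that the rows of $S_i$ also sum to zero on $S_i$, for every $i$. Then $M[S_1\cup\dots\cup S_k]$ has nullity at least $k$. Applying Lemma~\ref{lem:schur} to a largest nonsingular principal submatrix of it gives an edgeless vertex-minor on at least $k$ vertices.
\end{proof}

By Theorem~\ref{thm:depth}, the function $N(t)$ is bounded by a polynomial if and only if the following question has a positive answer.

\begin{question}
Is the rank-width of graphs with no vertex-minor isomorphic to $P_t$ bounded by a polynomial in $t$?
\end{question}

\end{document}
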